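\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\VL}{\mathsf{V=L}}
\newcommand{\GL}{\mathsf{L}}
\newcommand{\GV}{\mathsf{V}}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\ot}{\mathsf{ot}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cccc}{\mathfrak{c}}

\begin{document}

\title{Rigid analytic spaces, $\sigma$-homogeneity and sharps}
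\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider separable metrizable spaces only. Determinacy was used by van Engelen, Miller and Steel to rule out zero-dimensional rigid spaces, and by Medini and Vidny\'anszky to partition every zero-dimensional space into countably many closed homogeneous subspaces. We show that both theorems reverse at the analytic level. More precisely:
\begin{itemize}
\item Analytic determinacy holds iff no zero-dimensional analytic space is rigid, iff every zero-dimensional analytic space is $\sigma$-homogeneous with closed (or Borel) witnesses, and the same is true for coanalytic spaces,
\item If analytic determinacy fails then $(\PP(\omega),\subseteq)$ embeds in the analytic sets ordered by Borel reducibility, hence the number of Borel isomorphism types of non-Borel analytic sets is either $1$ or $\cccc$,
\item With arbitrary witnesses, determinacy is not needed: in Solovay's model, every zero-dimensional space is $\sigma$-homogeneous.
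\end{itemize}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this article, \emph{space} means separable metrizable space. We work in $\ZFC$, except for Theorem \ref{intro_solovay}, which is proved in $\ZF+\DC$. A space is \emph{homogeneous} if its group of homeomorphisms acts transitively, and it is \emph{rigid} if it has at least two points and this group is trivial. A space is \emph{$\sigma$-homogeneous} if it is the union of countably many homogeneous subspaces, which are called \emph{witnesses}. When we speak of closed, Borel or analytic witnesses, the complexity is relative to the space.

Zero-dimensional Borel spaces are very symmetric. None of them is rigid, by a theorem of van Engelen, Miller and Steel \cite{vEMS}, and all of them are $\sigma$-homogeneous with pairwise disjoint closed witnesses, by a theorem of Ostrovsky \cite{Os}. Under $\AD$, both statements extend to all zero-dimensional spaces (see \cite{vEMS} for the first, and Medini and Vidny\'anszky \cite{MV} for the second). Under $\VL$, both fail for analytic and for coanalytic spaces, as the same two articles show. Later, Agostini and Medini \cite{AM} proved that every zero-dimensional analytic space is $\sigma$-homogeneous with analytic witnesses, with no set-theoretic assumption.

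These results do not say whether determinacy is really needed. The counterexamples of \cite{MV} come from an uncountable coanalytic set with no perfect subset, and an inaccessible cardinal is enough to get a model without such sets. Analytic determinacy is much stronger: by Martin \cite{Ma} and Harrington \cite{Ha}, it is equivalent to the existence of $a^\sharp$ for every real $a$. Our main result closes this gap.

\begin{theorem}\label{intro_main}
Let $\bG$ be either $\bS^1_1$ or $\bP^1_1$. Then the following conditions are equivalent:
\begin{enumerate}
\item Every analytic game is determined,
\item No zero-dimensional $\bG$ space is rigid,
\item Every zero-dimensional $\bG$ space is $\sigma$-homogeneous with pairwise disjoint closed witnesses,
\item Every zero-dimensional $\bG$ space is $\sigma$-homogeneous with Borel witnesses.
\end{enumerate}
\end{theorem}

The implications that start from $(1)$ are essentially known, and the new ones are $(2)\rightarrow(1)$ and $(4)\rightarrow(1)$. By Lusin's separation theorem, it follows that the analytic witnesses of \cite{AM} can always be taken pairwise disjoint exactly when analytic determinacy holds. We also obtain an answer to \cite[Question 13.7]{MV} (see Corollary \ref{cor_question}).

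Steel \cite{St} showed that, under analytic determinacy, all non-Borel analytic sets are Borel isomorphic, and Harrington \cite{Ha} proved the converse. Harrington's theorem produces one non-Borel analytic set that is not complete. To make a space rigid, we will need infinitely many analytic sets that are independent of each other. This leads to the following strengthening of his theorem, where $\leq$ denotes Borel reducibility.

\begin{theorem}\label{intro_dichotomy}
Let $\bG$ be either $\bS^1_1$ or $\bP^1_1$. If analytic determinacy fails, then there are homogeneous non-Borel spaces $X_S\in\bG(2^\omega)$ for $S\subseteq\omega$ such that
$$
X_S\leq X_T\quad\text{iff}\quad S\subseteq T.
$$
Consequently, the number of Borel isomorphism types of non-Borel $\bG$ spaces is always either $1$ or $\cccc$.
\end{theorem}

Many degrees of analytic sets were known to exist in $\GL$ and in certain generic extensions of it, through work of Hrbacek, Simpson and Weitkamp (see \cite{Hr}, \cite{HS} and \cite{We}). We are not aware of an earlier proof of Theorem \ref{intro_dichotomy} from the bare failure of determinacy.

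The last result shows that, in the main theorem of \cite{MV}, determinacy is responsible only for the complexity of the witnesses. Its proof adapts the method of \cite{AM}.

\begin{theorem}\label{intro_solovay}
Work in $\ZF+\DC$, and assume that every subset of $2^\omega$ has the Baire property and the perfect set property. Then every zero-dimensional space is $\sigma$-homogeneous with pairwise disjoint witnesses.
\end{theorem}

Here is the idea behind Theorems \ref{intro_main} and \ref{intro_dichotomy}. Assume that $a^\sharp$ does not exist. Using Jensen's global square, we assign a finite \emph{depth} to every ordinal, in such a way that infinitely many depths occur at singular cardinals. Given $I\subseteq\omega$, we define a coanalytic set $D_I$ of countable structures. Each of these lists the subsets of the cardinals with depth in $I$, as seen by some level of $\GL[a]$. A subset of $\mu$ is coded so that it cannot be read by formulas of quantifier rank less than $\mu$. Now collapse a singular cardinal $\kappa$. If the depth of $\kappa$ is in $I$, then the tall members of $D_I$ display uncountably many reals at a fixed Borel rank. If it is not, then the tall members of $D_I$ all look alike at each Borel rank. This difference prevents Borel reductions, and Shoenfield's theorem brings the conclusion back to $\GV$.

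Several of the ingredients are borrowed. Detecting constructible sets of ordinals by Borel sets of bounded rank goes back to \cite{Ha}, and the use of Baire category for this purpose to Sami \cite{Sa}. The depth function and Lemma \ref{lem_depth} are due to S.~Friedman \cite{Fr1}. Hiding information in structures that are equivalent up to a high rank is a standard device in computable structure theory (see \cite{AK}).

\section{Preliminaries and notation}

We follow \cite{Ke} for descriptive set theory, and we identify $\PP(\omega)$ with $2^\omega$. Zero-dimensional spaces are assumed to be non-empty. A space is \emph{strongly homogeneous} if it is homeomorphic to each of its non-empty clopen subspaces. Zero-dimensional strongly homogeneous spaces are homogeneous.

Let $P$ and $Q$ be Polish spaces, let $A\subseteq P$ and $B\subseteq Q$, and let $H\subseteq P$ be Borel. We will write $A\leq_H B$ if there is a Borel function $f:H\longrightarrow Q$ such that $A\cap H=f^{-1}[B]$. When $H=P$, we simply write $A\leq B$. These relations are preserved if $A$ and $B$ are both replaced by their complements. Notice also that, if $\varnothing\neq B\neq Q$, then a constant function witnesses $A\leq_H B$ whenever $H\subseteq A$ or $H\cap A=\varnothing$.

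\begin{lemma}\label{lem_extension}
Let $P$ and $Q$ be Polish spaces, let $A\subseteq P$ and $B\subsetneq Q$, and let $H\subseteq P$ and $H'\subseteq Q$ be Borel. If $A\cap H$ is Borel isomorphic to $B\cap H'$ then $A\leq_H B$.
\end{lemma}
\begin{proof}
By \cite[Theorem 12.2]{Ke}, the isomorphism and its inverse extend to Borel functions $f:P\longrightarrow Q$ and $f':Q\longrightarrow P$. The set
$$
G=\{x\in H:f(x)\in H'\text{ and }f'(f(x))=x\}
$$
is Borel and contains $A\cap H$. If $x\in G$ and $f(x)\in B$ then $x=f'(f(x))\in A$. So it is enough to use $f$ on $G$, and to send $H\setminus G$ to a point outside of $B$.
\end{proof}

All \emph{structures} will be in the language $\{E,<\}$ with two binary relation symbols. Let $Z$ be the space of structures with universe $\omega$. This space is homeomorphic to $2^\omega$, and $S_\infty$ acts on it in the natural way. Given a countably infinite structure $\fA$, let $[\fA]\subseteq Z$ be the set of its isomorphic copies. We will say that $H\subseteq Z$ is \emph{meager in $\fA$} if $\{\pi\in S_\infty:\pi\cdot x\in H\}$ is meager for some (equivalently, every) $x\in[\fA]$. For the next result, see \cite{Va} or \cite[Section 16.C]{Ke}.

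\begin{theorem}[Vaught]\label{thm_vaught}
For every Borel $H\subseteq Z$ there is a sentence $\varphi_H$ of $\mathcal{L}_{\omega_1\omega}$ such that a countably infinite structure $\fA$ satisfies $\varphi_H$ iff $H$ is not meager in $\fA$. Furthermore, the quantifier rank of $\varphi_H$ is bounded by a countable ordinal that depends only on the Borel rank of $H$.
\end{theorem}

The sentence $\varphi_H$ is built recursively from a Borel code for $H$, so it keeps its meaning in generic extensions.

We will write $\fA\equiv_\gamma\fB$ if the second player wins the Ehrenfeucht--Fra\"iss\'e game with ordinal clock $\gamma$. This relation is absolute, and it holds iff $\fA$ and $\fB$ satisfy the same infinitary sentences of quantifier rank at most $\gamma$. We will use two classical facts (see \cite{Ka}), the second of which is proved by playing separately on each summand:
\begin{itemize}
\item Any two non-zero ordinals of the form $\omega^\gamma\cdot\eta$ are $\equiv_\gamma$ as linear orders,
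\item Disjoint unions preserve $\equiv_\gamma$. Moreover, if all the summands of two disjoint unions are $\equiv_\gamma$ to each other, and both unions have infinitely many summands, then the two unions are $\equiv_\gamma$.
\end{itemize}

\section{The depth of a singular cardinal}\label{section_depth}

From here until the end of Section \ref{section_counterexamples}, fix $a\subseteq\omega$ such that $a^\sharp$ does not exist. We will need two theorems of Jensen, relativized to $a$. Proofs can be found in \cite[Chapters V and VI]{De} (see also \cite{Je} and \cite[Chapter 1]{Fr2}).

\begin{theorem}[Jensen]\label{thm_covering}
Every uncountable set of ordinals is contained in a set of the same cardinality that belongs to $\GL[a]$. In particular, $(\kappa^+)^{\GL[a]}=\kappa^+$ for every singular cardinal $\kappa$.
\end{theorem}

\begin{theorem}[Jensen]\label{thm_square}
There is a function $\alpha\longmapsto C_\alpha$, defined on the limit ordinals that are singular in $\GL[a]$, with the following properties:
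\begin{itemize}
\item $C_\alpha$ is closed and unbounded in $\alpha$, and $\ot(C_\alpha)<\alpha$,
\item If $\beta<\alpha$ is a limit point of $C_\alpha$ then $C_\beta$ is defined and $C_\beta=C_\alpha\cap\beta$,
\item The function is $\Sigma_1$-definable in $\GL[a]$ from the parameter $a$.
\end{itemize}
\end{theorem}

The last property holds because $C_\alpha$ is defined, in a uniform way, from the first level of $\GL[a]$ at which $\alpha$ is seen to be singular.

Set $r(\alpha)=\ot(C_\alpha)$ whenever $C_\alpha$ is defined, and fix a $\Sigma_1$ definition of $r$. Since $r(\alpha)<\alpha$, the following makes sense.

\begin{definition}
The \emph{depth} $d(\alpha)$ of an ordinal $\alpha$ is the largest $k\in\omega$ such that the iterate $r^k(\alpha)$ is defined. Given a limit ordinal $\beta>\max\{\alpha,\omega\}$, define $d_\beta(\alpha)$ in the same way, with the definition of $r$ interpreted in $\GL_\beta[a]$.
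\end{definition}

Notice that $d_\beta(\alpha)$ is non-decreasing in $\beta$, and that $d_\beta(\alpha)\leq d(\alpha)$. If $\lambda>\alpha$ is an uncountable cardinal, then $\GL_\lambda[a]$ is $\Sigma_1$-elementary in $\GL[a]$, so $d_\beta(\alpha)=d(\alpha)$ already holds for some $\beta<\lambda$.

\begin{lemma}[Friedman]\label{lem_depth}
The set $N=\{d(\kappa):\kappa\text{ is a singular cardinal}\}$ is infinite.
\end{lemma}
\begin{proof}
We will show by induction on $k$ that $\{\alpha<\theta:d(\alpha)\geq k\}$ is stationary in $\theta$ whenever $\cf(\theta)\geq\omega_{2k+1}$. The case $k=0$ is trivial. So assume that $\cf(\theta)\geq\omega_{2k+3}$, and let $F$ be closed and unbounded in $\theta$. Pick a limit point $\alpha>\omega_{2k+2}$ of $F$ such that $\cf(\alpha)=\omega_{2k+1}$. By Theorem \ref{thm_covering}, $\alpha$ is singular in $\GL[a]$. The set $F'$ of elements of $F\cap\alpha$ that are limit points of $C_\alpha$ is closed and unbounded in $\alpha$. Since $r(\beta)=\ot(C_\alpha\cap\beta)$ for $\beta\in F'$, the set $r[F']$ is closed and unbounded in $r(\alpha)$, which has cofinality $\omega_{2k+1}$. By the inductive hypothesis, $d(r(\beta))\geq k$ for some $\beta\in F'$. Then $\beta\in F$ and $d(\beta)\geq k+1$.

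Finally, the cardinals $\aleph_\xi$, where $\xi<\omega_{2k+1}$ is a limit ordinal, are all singular, and they form a closed unbounded subset of an ordinal of cofinality $\omega_{2k+1}$. So one of them has depth at least $k$.
\end{proof}

\section{A coanalytic family of structures}

Let $\EE$ be the class of ordinals $\beta$ such that $\omega^\beta=\beta$. Given $\beta\in\EE$ and $I\subseteq\omega$, let $T^I_\beta$ be the set of all pairs $(\mu,X)$ such that:
\begin{itemize}
\item $\mu<\beta$ is an infinite cardinal of $\GL_\beta[a]$,
\item $X\in\GL_\beta[a]$ is a non-empty subset of $\mu$,
\item $d_\beta(\mu)\in I$.
\end{itemize}
To such a pair we associate the set of ordinals
$$
Y(\mu,X)=\{\omega^\mu\cdot(1+\xi):\xi\in X\}\subseteq\beta.
$$

Given a non-empty set $Y$ of infinite ordinals, the \emph{block} $\fB(Y)$ is the following structure. As a partial order, it is the disjoint union of $\omega$ copies of each $\eta\in Y$, with no comparabilities between different copies. These copies are its \emph{components}. The relation $E$ holds between any two of its elements.

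\begin{definition}
Let $\fA^I_\beta$ be the disjoint union of $\omega$ copies of $\fB(Y(\mu,X))$ for each $(\mu,X)\in T^I_\beta$, together with $\omega$ copies of $\fB(\{\beta\})$. Define
\begin{itemize}
\item $D_I=\bigcup\{[\fA^I_\beta]:\beta\in\EE\cap\omega_1\}$ for $I\subseteq\omega$,
\item $D=\{(I,x)\in 2^\omega\times Z:x\in D_I\}$,
\item $D^n=\{(I,x)\in D:n\in I\}$ for $n\in\omega$.
\end{itemize}
\end{definition}

The $E$-classes of $\fA^I_\beta$ are its blocks, and $<$ is a well-founded relation of rank $\beta$ on it. We will refer to $\beta$ as the \emph{height} of $x$, and of $(I,x)$, whenever $x\in[\fA^I_\beta]$. Each of the sets $D_I$ and $D^n$ is non-empty and has non-empty complement.

\begin{lemma}\label{lem_coanalytic}
The set $D$ is coanalytic, and has a $\Pi^1_1(a)$ definition that is valid in every generic extension. Furthermore:
\begin{enumerate}
\item The heights of the elements of an analytic subset of $D$ are bounded below $\omega_1$,
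\item For every $\eta<\omega_1$, the elements of $D$ of height less than $\eta$ form an analytic set.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $(I,x)$, let $M$ be the least admissible set that contains $a$, $I$ and $x$. Assume that $x\in[\fA^I_\beta]$. Some component of $x$ has order type $\beta$, so $\beta$ belongs to $M$ and is countable in $M$. Hence the same is true of $\GL_\beta[a]$ and $\fA^I_\beta$. The functions that collapse the components of $x$ onto ordinals also form an element of $M$. Now match the blocks of $x$ and $\fA^I_\beta$ that have the same set of order types, and then match their components of equal order type, following fixed enumerations. This produces an isomorphism that belongs to $M$.

Therefore $(I,x)\in D$ iff $M$ satisfies the $\Sigma_1$ statement ``there are $\beta\in\EE$ and an isomorphism between $x$ and $\fA^I_\beta$''. Conditions of this form are $\Pi^1_1(a)$, by the Spector--Gandy theorem. This argument works equally well in any generic extension.

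Item $(1)$ is an instance of the boundedness theorem for well-founded relations (see \cite[Section 31.A]{Ke}). Item $(2)$ holds because, for a fixed countable $\beta$, the set $T^I_\beta$ depends on $I$ in a Borel way.
\end{proof}

\begin{lemma}\label{lem_equivalent}
Let $I\subseteq\omega$.
\begin{enumerate}
\item If $\gamma<\omega_1\leq\beta$ and $\beta\in\EE$, then $\fA^I_\beta\equiv_\gamma\fA^I_{\omega_1}$.
\item If $\kappa$ is a singular cardinal such that $d(\kappa)\notin I$, and $\gamma<\kappa^+$, then there is $\delta\in\EE\cap\kappa^+$ such that $\fA^I_\beta\equiv_\gamma\fA^I_\delta$ whenever $\beta\in\EE$ and $\delta\leq\beta<\kappa^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with two observations.

\noindent{\bf Claim 1.} Let $\beta,\beta'\in\EE$ be at least $\gamma$. If $T^I_\beta$ and $T^I_{\beta'}$ contain the same pairs $(\mu,X)$ with $\mu<\gamma$, then $\fA^I_\beta\equiv_\gamma\fA^I_{\beta'}$.

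The blocks that come from pairs with $\mu<\gamma$ are the same in the two structures. Every other block has infinitely many components, and the order type of each of them is a non-zero multiple of $\omega^\gamma$. So every other block is $\equiv_\gamma$ to $\fB(\{\beta\})$. Both structures have infinitely many such blocks, hence the claim follows. $\blacksquare$

\noindent{\bf Claim 2.} Let $\lambda$ be an uncountable cardinal. Then $\{(\mu,X)\in T^I_\beta:\mu<\lambda\}$ is the same for all $\beta\in\EE$ such that $\beta\geq\lambda$.

Let $\mu<\lambda$. By condensation, $\GL_\lambda[a]$ contains every subset of $\mu$ and every function from a smaller ordinal onto $\mu$ that belongs to $\GL[a]$. Furthermore, $d_\beta(\mu)=d(\mu)$ for $\beta\geq\lambda$. $\blacksquare$

Item $(1)$ follows from these claims, with $\lambda=\omega_1$. To prove $(2)$, we may assume that $\gamma>\kappa$. By Theorem \ref{thm_covering}, we can pick $\delta\in\EE$ with $\gamma<\delta<\kappa^+$ such that $\GL_\delta[a]$ contains a function from $\kappa$ onto $\gamma$ and $d_\delta(\kappa)=d(\kappa)$. Let $\beta\in\EE$ be at least $\delta$. Then $\GL_\beta[a]$ has no cardinals strictly between $\kappa$ and $\gamma$, and $d_\beta(\kappa)\notin I$. So every $(\mu,X)\in T^I_\beta$ with $\mu<\gamma$ satisfies $\mu<\kappa$. Now apply Claim 2 with $\lambda=\kappa$, and then Claim 1.
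\end{proof}

\section{The main lemma}

The uncountable structure $\fA^I_{\omega_1}$ provides a notion of smallness for Borel sets.

\begin{definition}
Given $I\subseteq\omega$, let $\NN_I$ be the collection of all Borel $H\subseteq Z$ such that $\fA^I_{\omega_1}$ does not satisfy $\varphi_H$.
\end{definition}

\begin{lemma}\label{lem_proper}
Let $I\subseteq\omega$. Then $Z$ is not the union of countably many elements of $\NN_I$.
\end{lemma}
\begin{proof}
Let $Z=\bigcup_{k\in\omega}H_k$, where each $H_k$ is Borel. By the Baire category theorem in $S_\infty$, the sentence $\bigvee_{k\in\omega}\varphi_{H_k}$ holds in every countably infinite structure. By the L\"owenheim--Skolem theorem for $\mathcal{L}_{\omega_1\omega}$, it holds in $\fA^I_{\omega_1}$.
\end{proof}

Recall that $N$ is the infinite set given by Lemma \ref{lem_depth}.

\begin{lemma}\label{lem_main}
Let $I\subseteq\omega$, let $n\in N\setminus I$, and let $H\subseteq Z$ be Borel. If $D_I\leq_H D^n$ then $H\in\NN_I$.
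\end{lemma}
\begin{proof}
Fix a Borel $f:H\longrightarrow 2^\omega\times Z$ such that $D_I\cap H=f^{-1}[D^n]$. Fix a singular cardinal $\kappa$ such that $d(\kappa)=n$, and set $\lambda=\omega_1^\GV$. Let $g$ be generic over $\GV$ for the collapse of $\kappa$ to $\omega$ with finite conditions. Until the last paragraph, we will work in $\GV[g]$, where $\kappa$ is countable and
$$
\omega_1=(\kappa^+)^\GV=(\kappa^+)^{\GL[a]}.
$$
In particular, $\PP(\kappa)\cap\GL[a]$ is uncountable and is contained in $\GL_{\omega_1}[a]$. The equality $D_I\cap H=f^{-1}[D^n]$ is a $\bP^1_2$ statement, so it remains true by Shoenfield's theorem.

Given $k\in\omega$ and $\xi<\kappa$, let $P_{k,\xi}$ be the set of $y\in Z$ for which there is $\ell$ such that $k\mathrel{E}\ell$ holds in $y$, and the set consisting of $\ell$ and the elements comparable with it is well-ordered by $<$ in type $\omega^\kappa\cdot(1+\xi)$. Each $P_{k,\xi}$ is Borel. Given $X\subseteq\kappa$, define
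$$
B_X=\{y\in Z:\exists k\in\omega\ \forall\xi<\kappa\ (\xi\in X\leftrightarrow y\in P_{k,\xi})\}
\quad\text{and}\quad
H_X=f^{-1}[2^\omega\times B_X].
$$
Observe that $[\fA^J_\beta]\subseteq B_X$ whenever $(\kappa,X)\in T^J_\beta$. As there are only countably many sets $P_{k,\xi}$, the Borel ranks of the sets $H_X$ are bounded below $\omega_1$. By Theorem \ref{thm_vaught}, there is $\gamma<\omega_1$ that bounds the quantifier rank of $\varphi_{H_X}$ for all $X\subseteq\kappa$. Since $d(\kappa)\notin I$, we can fix $\delta$ as in Lemma \ref{lem_equivalent}(2) for this $\gamma$.

\noindent{\bf Claim 1.} There is a non-empty $X\in\PP(\kappa)\cap\GL[a]$ such that $H_X$ is meager in $\fA^I_\beta$ for all $\beta\in\EE$ with $\delta\leq\beta<\omega_1$.

The set $f[H\cap[\fA^I_\delta]]$ is an analytic subset of $D$. By Lemma \ref{lem_coanalytic}(1), the heights of its elements are smaller than some $\eta<\omega_1$. Up to isomorphism, only countably many blocks occur in the structures $\fA^J_\beta$ with $J\subseteq\omega$ and $\beta<\eta$, because $\GL_\eta[a]$ is countable. For a copy $y$ of such a structure, the set $\{\xi<\kappa:y\in P_{k,\xi}\}$ depends only on the isomorphism type of the block that contains $k$. Therefore $H_X\cap[\fA^I_\delta]=\varnothing$ for all but countably many $X\subseteq\kappa$. Pick a non-empty $X\in\PP(\kappa)\cap\GL[a]$ with this property. Then $\varphi_{H_X}$ fails in $\fA^I_\delta$. By the choice of $\gamma$ and $\delta$, it fails in $\fA^I_\beta$ for all $\beta$ as in the claim. $\blacksquare$

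Fix $X$ as in Claim 1.

\noindent{\bf Claim 2.} $H\cap[\fA^I_\beta]\subseteq H_X$ for all sufficiently large $\beta\in\EE\cap\omega_1$.

Fix $\eta\in\EE$ such that $\kappa<\eta<\omega_1$, $X\in\GL_\eta[a]$ and $d_\eta(\kappa)=n$. If $n\in J$ and $\beta'\in\EE$ is at least $\eta$, then $(\kappa,X)\in T^J_{\beta'}$. So every element of $D^n$ of height at least $\eta$ belongs to $2^\omega\times B_X$. The remaining elements of $D^n$ form an analytic set $R$ by Lemma \ref{lem_coanalytic}(2). Hence $f^{-1}[R]$ is an analytic subset of $D_I$, and the heights of its elements are bounded below $\omega_1$. Every $\beta$ above this bound is as desired. $\blacksquare$

By the two claims, there is $\beta\in\EE$ with $\lambda\leq\beta<\omega_1$ such that $H$ is meager in $\fA^I_\beta$. This means that $\varphi_H$ fails in $\fA^I_\beta$.

Now return to $\GV$. The sentence $\varphi_H$ and the structure $\fA^I_\beta$ both belong to $\GV$, and satisfaction is absolute. The quantifier rank of $\varphi_H$ is countable in $\GV$. So Lemma \ref{lem_equivalent}(1) shows that $\varphi_H$ fails in $\fA^I_\lambda$, that is, $H\in\NN_I$.
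\end{proof}

\section{Counterexamples in the absence of sharps}\label{section_counterexamples}

Fix pairwise disjoint subspaces $K_n$ of $2^\omega$ for $n\in N$, each homeomorphic to $2^\omega$, such that every non-empty open subset of $2^\omega$ contains one of them. Fix homeomorphisms $e_n:Z\longrightarrow K_n$. Given $S\subseteq N$, define the coanalytic set
$$
A_S=\bigcup_{n\in S}e_n[D_{N\setminus\{n\}}].
$$

\begin{lemma}\label{lem_independent}
Let $n\in N$ and $S\subseteq N$.
\begin{enumerate}
\item $A_S\setminus K_n\leq D^n$.
\item If $n\in S$ then $A_S\not\leq_{K_n}D^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(1)$, send $e_m(x)$ to $(N\setminus\{m\},x)$ whenever $m\in S\setminus\{n\}$, and send all other points to a fixed point outside of $D^n$. If $(2)$ failed, we would have $D_{N\setminus\{n\}}\leq D^n$. Then $Z\in\NN_{N\setminus\{n\}}$ by Lemma \ref{lem_main}, contradicting Lemma \ref{lem_proper}.
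\end{proof}

\begin{theorem}\label{thm_rigid}
The coanalytic space $A_N$ and the analytic space $2^\omega\setminus A_N$ are both rigid.
\end{theorem}
\begin{proof}
Let $Y$ be one of these two spaces. Both $Y$ and its complement meet every $K_n$, so both are dense in $2^\omega$. Suppose that $h$ is a homeomorphism of $Y$ other than the identity. Then there are disjoint non-empty open sets $U,V\subseteq 2^\omega$ such that $h[Y\cap U]=Y\cap V$. Pick $n\in N$ such that $K_n\subseteq U$.

By Lemma \ref{lem_extension} we have $Y\leq_U Y\cap V$, where $Y\cap V$ is viewed as a subset of the Polish space $V$. Taking complements if necessary, we get $A_N\leq_U A_N\cap V$. Since $V\cap K_n=\varnothing$, Lemma \ref{lem_independent}(1) gives $A_N\cap V\leq D^n$. Hence $A_N\leq_{K_n}D^n$, which contradicts Lemma \ref{lem_independent}(2).
\end{proof}

For the next example we will use uncountably many of the sets $D_I$ at once. Enumerate the clopen subsets of $2^\omega$ as $\{U_n:n\in N\}$, and set $I_t=\{n\in N:t\notin U_n\}$ for $t\in 2^\omega$. Since $t\longmapsto I_t$ is continuous, the set
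$$
A=\{(t,x)\in 2^\omega\times Z:x\in D_{I_t}\}
$$
is coanalytic. Given $B\subseteq 2^\omega\times Z$, we will write $B_t=\{x\in Z:(t,x)\in B\}$.

\begin{theorem}\label{thm_witnesses}
Neither the coanalytic space $A$ nor the analytic space $(2^\omega\times Z)\setminus A$ is $\sigma$-homogeneous with Borel witnesses.
\end{theorem}
\begin{proof}
Let $Y$ be one of these two spaces. Suppose that $Y=\bigcup_{k\in\omega}Y^k$, where each $Y^k=Y\cap B^k$ is non-empty and homogeneous, and each $B^k\subseteq 2^\omega\times Z$ is Borel. Fix $t\in 2^\omega$ such that no $Y^k$ is contained in $\{t\}\times Z$. This excludes only countably many values of $t$.

\noindent{\bf Claim.} Every $(t,x)\in Y^k$ has a clopen neighborhood $O$ in $2^\omega\times Z$ such that $(O\cap B^k)_t\in\NN_{I_t}$.

By the choice of $t$, some homeomorphism $h$ of $Y^k$ maps $(t,x)$ to a point $(t',x')$ with $t'\neq t$. Pick $n\in N$ such that $t\in U_n$ and $t'\notin U_n$, and set $W=(2^\omega\setminus U_n)\times Z$. Choose a clopen neighborhood $O$ of $(t,x)$ such that $h[O\cap Y^k]\subseteq W$, and an open $V\subseteq W$ such that $h[O\cap Y^k]=V\cap Y^k$. Then $h$ maps $Y\cap O\cap B^k$ homeomorphically onto $Y\cap V\cap B^k$. Applying Lemma \ref{lem_extension} with $Q=W$, and taking complements if necessary, we get
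$$
A\leq_{O\cap B^k}A\cap W.
$$
We have $n\in I_s$ for all $s\notin U_n$, so the function $(s,y)\longmapsto(I_s,y)$ on $W$ witnesses that $A\cap W\leq D^n$. Restricting to $\{t\}\times Z$, we see that $D_{I_t}\leq_H D^n$, where $H=(O\cap B^k)_t$. Since $n\in N\setminus I_t$, the claim follows from Lemma \ref{lem_main}. $\blacksquare$

There are only countably many pairs $(O,k)$, so $Y_t$ is covered by countably many elements of $\NN_{I_t}$. Let $R\subseteq Z$ be the complement of their union. This Borel set misses $Y_t$, hence it is either contained in $D_{I_t}$ or disjoint from it. So $D_{I_t}\leq_R D^n$ for any $n\in N\setminus I_t$, and $R\in\NN_{I_t}$ by Lemma \ref{lem_main}. This contradicts Lemma \ref{lem_proper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_dichotomy}]
By Martin's theorem \cite{Ma}, the failure of analytic determinacy yields a real $a$ as in Section \ref{section_depth}. Fix $n_0\in N$, and consider the sets $S\subseteq N$ that contain $n_0$. Under inclusion, they form a copy of $\PP(\omega)$. None of the corresponding $A_S$ is Borel, by Lemma \ref{lem_independent}(2).

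If $S\subseteq T$ then $A_S\leq A_T$: use the identity on $\bigcup_{n\in S}K_n$ and a constant elsewhere. If $n\in S\setminus T$ then $A_T\leq D^n$ and $A_S\not\leq D^n$ by Lemma \ref{lem_independent}, hence $A_S\not\leq A_T$. The complements of the $A_S$ are ordered in the same way.

To obtain homogeneous spaces, it will be enough to find, for every $B\in\bG(2^\omega)$ with $\varnothing\neq B\neq 2^\omega$, a homogeneous $X\subseteq 2^\omega$ such that $B\leq X\leq B$. Say that $x,y\in 2^\omega$ are \emph{tail-equivalent} if they become equal after deleting finite initial segments, possibly of different lengths. This relation is meager, so by \cite[Theorem 19.1]{Ke} there is an embedding $j:2^\omega\longrightarrow 2^\omega$ such that distinct points have inequivalent images. Let $X$ be the set of points that are tail-equivalent to an element of $j[B]$. Then $B=j^{-1}[X]$. The partial function that sends $x$ to the unique $y$ such that $j(y)$ is tail-equivalent to $x$ has $\sigma$-compact graph, which shows that $X\leq B$. For every $s\in 2^{<\omega}$, the function $x\longmapsto s^\frown x$ maps $X$ homeomorphically onto $\{x\in X:s\subseteq x\}$. So $X$ has a base of clopen sets homeomorphic to $X$. By a lemma of Terada (see \cite[Lemma 2.6]{MV}), it is strongly homogeneous.

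By Lemma \ref{lem_extension}, the $\cccc$ spaces obtained in this way are pairwise not Borel isomorphic, and there are only $\cccc$ many $\bG$ spaces up to homeomorphism. On the other hand, if analytic determinacy holds, then all non-Borel $\bG$ spaces are Borel isomorphic by \cite{St}.
\end{proof}

\section{The positive results}

Both proofs in this section rely on the following criterion, which is stated in this form as \cite[Theorem 3.1]{AM}, and holds in $\ZF+\DC$. Recall that a Baire subspace of $2^\omega$ with the Baire property in its closure has a dense Polish subspace.

\begin{theorem}[van Engelen]\label{thm_criterion}
Let $X$ be a zero-dimensional space that is either meager in itself or has a dense Polish subspace. If every non-empty clopen subspace of $X$ contains a closed copy of $X$, then $X$ is strongly homogeneous.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{intro_main}]
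The implication $(3)\rightarrow(4)$ is trivial. If $(1)$ fails then some real has no sharp by \cite{Ma}, so $(2)$ and $(4)$ fail by Theorems \ref{thm_rigid} and \ref{thm_witnesses}. It remains to derive $(2)$ and $(3)$ from $(1)$. This could be extracted from \cite[Sections 8 and 13]{MV}, but the direct argument is short. So assume $(1)$, and let $X\in\bG(2^\omega)$ be non-empty.

\noindent{\bf Claim.} $X$ has a non-empty clopen subspace that is Borel or strongly homogeneous.

Assume that no non-empty clopen subspace of $X$ is Borel. Pick a non-empty clopen subspace $U$ of $X$ that is either meager in itself or Baire. Let $V$ be a non-empty clopen subspace of $U$. Then $V$ is $\bG$-complete by \cite[Theorem 26.4]{Ke}. By a lemma of Harrington (see \cite[Lemma 3]{St} or \cite[Lemma 3.2]{AM}), there is a continuous injection $f:2^\omega\longrightarrow 2^\omega$ such that $U=f^{-1}[V]$. So $V$ contains a closed copy of $U$, and Theorem \ref{thm_criterion} applies to $U$. $\blacksquare$

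To prove $(3)$, remove from $X$ a clopen subspace as in the claim, and repeat this with the closed subspace that remains, taking intersections at limit stages. The process exhausts $X$ in countably many steps. It partitions $X$ into closed subspaces that are Borel or strongly homogeneous. Now apply the theorem of Ostrovsky \cite{Os} to the Borel ones.

To prove $(2)$, suppose that $X$ is rigid. Then $X$ has at most one isolated point, so it has a non-empty clopen subspace without isolated points. By the claim, $X$ has an infinite clopen subspace $U$ that is Borel or strongly homogeneous. In either case $U$ is not rigid, by \cite{vEMS} in the first one. Extending a non-trivial homeomorphism of $U$ by the identity gives a contradiction.
\end{proof}

The rest of this section takes place in $\ZF+\DC$. The next lemma follows the pattern of \cite[Lemma 3.3]{AM}. The difference is that the complete analytic set used there is replaced by a set defined by self-reference, so that no assumption on the complexity of $X$ is needed.

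\begin{lemma}\label{lem_two}
Let $X$ be a zero-dimensional space in which every non-empty open set contains a copy of $2^\omega$. Assume that $X$ is either meager in itself or has a dense Polish subspace. Then $X$ is the union of two disjoint strongly homogeneous subspaces.
\end{lemma}
\begin{proof}
We may assume that $X\subseteq 2^\omega$. Recursively choose embeddings $j_n:2^\omega\longrightarrow X$ for $n\in\omega$ whose ranges $F_n$ are pairwise disjoint and nowhere dense in $X$, in such a way that every non-empty open subset of $X$ contains some $F_n$. Set $F=\bigcup_{n\in\omega}F_n$. Define a partial function $\tau$ on $2^\omega$ by $\tau(i^\frown j_n(y))=y$, where $i\in 2$, $n\in\omega$ and $y\in 2^\omega$. Set
$$
S=\{0^\frown x:x\in X\setminus F\}\cup\{1^\frown x:x\in 2^\omega\setminus F\}
\quad\text{and}\quad
B=\bigcup_{k\in\omega}\tau^{-k}[S].
$$
Then $B=S\cup\tau^{-1}[B]$, and $S$ is disjoint from the domain of $\tau$. Partition $X$ into
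$$
X_0=(X\setminus F)\cup\bigcup_{n\in\omega}j_n[B]
\quad\text{and}\quad
X_1=\bigcup_{n\in\omega}j_n[2^\omega\setminus B].
$$
For every $x\in 2^\omega$, we have $x\in X_0$ iff $0^\frown x\in B$, and $x\in X_1$ iff $1^\frown x\notin B$. So $X_0$ is homeomorphic to a closed subspace of $B$, and $X_1$ is homeomorphic to a closed subspace of $2^\omega\setminus B$. It follows that each $F_n\cap X_i$ contains a closed copy of $X_i$.

Fix $i\in 2$ such that $X_i$ is non-empty, as there is nothing to prove otherwise. By the above, $X_i$ is dense in $X$, and every non-empty clopen subspace of $X_i$ contains a closed copy of $X_i$. If $i=1$ or $X$ is meager in itself, then $X_i$ is meager in itself. If $i=0$ and $P$ is a dense Polish subspace of $X$, then $P\setminus F$ is a dense Polish subspace of $X_0$. So Theorem \ref{thm_criterion} applies to $X_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_solovay}]
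Let $X$ be a zero-dimensional space. The union of the countable open subsets of $X$ is countable, and its points can serve as witnesses. After removing it, we may assume that every non-empty open subset of $X$ is uncountable. Let $M$ be the union of the meager open subsets of $X$. Then $M$ is open and meager in itself, while $X\setminus M$ is a Baire space which is the closure of its interior. So all non-empty open subsets of $M$ and of $X\setminus M$ are uncountable, and they contain copies of $2^\omega$ by the perfect set property. By the Baire property, $X\setminus M$ has a dense Polish subspace. Therefore Lemma \ref{lem_two} applies to each of $M$ and $X\setminus M$ that is non-empty.
\end{proof}

\section{Final remarks and open questions}

Following \cite{MV}, a space is \emph{$\cccc$-crowded} if it is non-empty and all its non-empty open sets have size $\cccc$. It is \emph{$\cccc$-hereditarily rigid} if it is $\cccc$-crowded and all its $\cccc$-crowded subspaces are rigid. The next result answers \cite[Question 13.7]{MV}.

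\begin{corollary}\label{cor_question}
If some real has no sharp, and in particular if $\VL$, then there is a zero-dimensional coanalytic rigid space that is not $\cccc$-hereditarily rigid.
\end{corollary}
\begin{proof}
The space $A_N$ is rigid by Theorem \ref{thm_rigid}. Each $[\fA^I_\beta]$ with $\beta$ countable is an uncountable analytic set, so $A_N$ contains a copy of $2^\omega$.
\end{proof}

Our results also separate $\sigma$-homogeneity from its stronger versions.

\begin{corollary}\label{cor_solovay}
If the existence of an inaccessible cardinal is consistent, then so is $\ZF+\DC$ together with the following statements:
\begin{itemize}
\item Every zero-dimensional space is $\sigma$-homogeneous,
\item Some zero-dimensional analytic space is rigid,
\item Some zero-dimensional analytic space is not $\sigma$-homogeneous with Borel witnesses.
\end{itemize}
\end{corollary}
\begin{proof}
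Let $\GL[G]$ be the L\'evy collapse of an inaccessible cardinal of $\GL$, and let $M\subseteq\GL[G]$ be Solovay's model \cite{So}. The first statement holds in $M$ by Theorem \ref{intro_solovay}. Since $0^\sharp$ does not exist in $\GL[G]$, the other two hold in $\GL[G]$. They pass to $M$, because the two models have the same reals.
\end{proof}

Theorem \ref{intro_main} gives only a lower bound for the strength of the statements that concern all zero-dimensional spaces, and we do not know their exact strength. Hjorth \cite{Hj} proved the analogue of Harrington's theorem for $\bP^1_2$ sets, which makes the first of the following questions seem approachable.

\begin{question}
Assume that no zero-dimensional $\bS^1_2$ space is rigid. Does $\bP^1_2$ determinacy follow?
\end{question}

\begin{question}
Work in $\ZF+\DC$, and assume that no zero-dimensional space is rigid. Does Wadge's Lemma hold for all subsets of $2^\omega$?
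\end{question}

\begin{question}
Is the inaccessible cardinal necessary for the consistency of $\ZF+\DC+{}$``every zero-dimensional space is $\sigma$-homogeneous''?
\end{question}

\begin{thebibliography}{vEMS}

\bibitem[AM]{AM}\textsc{C. Agostini, A. Medini.} Every finite-dimensional analytic space is $\sigma$-homogeneous. arXiv:2403.14378.

\bibitem[AK]{AK}\textsc{C. J. Ash, J. F. Knight.} Pairs of recursive structures. \emph{Ann. Pure Appl. Logic} \textbf{46} (1990), 211--234.

\bibitem[De]{De}\textsc{K. J. Devlin.} \emph{Constructibility.} Springer-Verlag, Berlin, 1984.

\bibitem[vEMS]{vEMS}\textsc{F. van Engelen, A. W. Miller, J. Steel.} Rigid Borel sets and better quasiorder theory. \emph{Contemp. Math.} \textbf{65} (1987), 199--222.

\bibitem[Fr1]{Fr1}\textsc{S. D. Friedman.} Generic saturation. \emph{J. Symbolic Logic} \textbf{63} (1998), 158--162.

\bibitem[Fr2]{Fr2}\textsc{S. D. Friedman.} \emph{Fine structure and class forcing.} Walter de Gruyter, Berlin, 2000.

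\bibitem[Ha]{Ha}\textsc{L. Harrington.} Analytic determinacy and $0^\sharp$. \emph{J. Symbolic Logic} \textbf{43} (1978), 685--693.

\bibitem[Hj]{Hj}\textsc{G. Hjorth.} $\Pi^1_2$ Wadge degrees. \emph{Ann. Pure Appl. Logic} \textbf{77} (1996), 53--74.

\bibitem[Hr]{Hr}\textsc{K. Hrbacek.} On the complexity of analytic sets. \emph{Z. Math. Logik Grundlag. Math.} \textbf{24} (1978), 419--425.

\bibitem[HS]{HS}\textsc{K. Hrbacek, S. G. Simpson.} On Kleene degrees of analytic sets. In: \emph{The Kleene Symposium.} North-Holland, Amsterdam, 1980, 347--352.

\bibitem[Je]{Je}\textsc{R. B. Jensen.} The fine structure of the constructible hierarchy. \emph{Ann. Math. Logic} \textbf{4} (1972), 229--308.

\bibitem[Ka]{Ka}\textsc{C. R. Karp.} Finite-quantifier equivalence. In: \emph{The theory of models.} North-Holland, Amsterdam, 1965, 407--412.

\bibitem[Ke]{Ke}\textsc{A. S. Kechris.} \emph{Classical descriptive set theory.} Springer-Verlag, New York, 1995.

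\bibitem[Ma]{Ma}\textsc{D. A. Martin.} Measurable cardinals and analytic games. \emph{Fund. Math.} \textbf{66} (1970), 287--291.

\bibitem[MV]{MV}\textsc{A. Medini, Z. Vidny\'anszky.} Zero-dimensional $\sigma$-homogeneous spaces. arXiv:2107.07747.

\bibitem[Os]{Os}\textsc{A. Ostrovsky.} $\sigma$-homogeneity of Borel sets. \emph{Arch. Math. Logic} \textbf{50} (2011), 661--664.

\bibitem[Sa]{Sa}\textsc{R. L. Sami.} Analytic determinacy and $0^\sharp$. A forcing-free proof of Harrington's theorem. \emph{Fund. Math.} \textbf{160} (1999), 153--159.

\bibitem[So]{So}\textsc{R. M. Solovay.} A model of set-theory in which every set of reals is Lebesgue measurable. \emph{Ann. of Math.} \textbf{92} (1970), 1--56.

\bibitem[St]{St}\textsc{J. R. Steel.} Analytic sets and Borel isomorphisms. \emph{Fund. Math.} \textbf{108} (1980), 83--88.

\bibitem[Va]{Va}\textsc{R. Vaught.} Invariant sets in topology and logic. \emph{Fund. Math.} \textbf{82} (1974), 269--294.

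\bibitem[We]{We}\textsc{G. Weitkamp.} Analytic sets having incomparable Kleene degrees. \emph{J. Symbolic Logic} \textbf{47} (1982), 860--868.

\end{thebibliography}
\end{document}
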